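\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Strong laws for Brownian polymers with long-range repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brownian polymer of Durrett and Rogers in $\R^d$. This is a diffusion $(X_t)$ that is repelled by each point of its past, with a central force of order $\|x\|^{-\beta}$ at large distances. For $0\le\beta<1$ and every $d\ge1$, we prove that $t^{-2/(1+\beta)}X_t$ converges almost surely to a random point of an explicit hypersurface, which is a sphere when the force is isotropic. We also show that the polymer stays within distance $o(t)$ of a random line. In dimension one, this strong law was conjectured by Durrett and Rogers and proved by Mountford and Tarr\`es. Our result settles the problem in all higher dimensions. At the critical exponent $\beta=1$, we prove that the one-dimensional polymer obeys a strong law on the scale $t\sqrt{\log t}$.
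\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Description of the model and main results}
Let $(B_t)_{t\ge0}$ be a standard Brownian motion in $\R^d$ with filtration $(\F_t)_{t\ge0}$, and let $f:\R^d\to\R^d$ be a Lipschitz function. Let $(X_t)_{t\ge0}$ be the unique strong solution of
\begin{equation}\label{eq:model}
X_t=B_t+\int_0^t b_s(X_s)\rmd s,\quad\text{where}\quad b_t(x):=\int_0^t f(x-X_s)\rmd s .
\end{equation}
This process is called the \textbf{Brownian polymer} with interaction $f$. We write $\|\cdot\|$ for the Euclidean norm, $\mathbb S^{d-1}$ for the unit sphere, and $\hat x:=x/\|x\|$ for $x\ne0$. This paper concerns repulsive central forces with a heavy tail. The basic example is
\begin{equation}\label{eq:example}
f(x)=\frac{x}{1+\|x\|^{1+\beta}}\quad\text{with }0\le\beta\le1 .
\end{equation}

Durrett and Rogers \cite{DR1992} introduced \eqref{eq:model} as a model of a growing polymer and posed the problem of finding the asymptotic behavior of its endpoint $X_t$. They obtained a strong law when $d=1$, $f\ge0$ and $f$ decays like $x^{-\beta}$ with $\beta<1$. In that case the force always points to the right, and they describe it as physically uninteresting. For the repulsive force \eqref{eq:example} with $d=1$ and $0<\beta<1$, they conjectured that $t^{-2/(1+\beta)}X_t$ converges to one of two opposite constants. Mountford and Tarr\`es \cite{MT2008} proved this conjecture, and their theorem is the closest earlier result to ours. For compactly supported forces on the line, see \cite{CM1996,TTV2012}.

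The results that we know for $d\ge2$ concern other interactions, such as attractive forces \cite{R1997}, or short-range repulsion started from a stationary random environment \cite{HTV2012,TV2012}. Comets, Menshikov, Volkov and Wade \cite{CMVW2011} found a limiting direction for a walk that feels its past only through the center of mass. They remarked that they knew of no result on asymptotic directions for self-interacting diffusions. See \cite{CMSW2024,SS2026} for other superdiffusive polymer models, and \cite{P2007} for a survey. To our knowledge, neither the growth rate nor the existence of a limiting direction was known for \eqref{eq:example} in any dimension $d\ge2$.

We work under the following two assumptions. The force \eqref{eq:example} satisfies both, with $\ell\equiv1$.

\begin{assumption}\label{as:central}
The Lipschitz function $f$ has the form $f(x)=k(x)x$, where $k:\R^d\to(0,\infty)$ is locally Lipschitz.
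\end{assumption}

\begin{assumption}\label{as:tail}
There exist $\beta\in[0,1]$ and a continuous function $\ell:\mathbb S^{d-1}\to(0,\infty)$ such that
$$\|x\|^{1+\beta}k(x)-\ell(\hat x)\to0\quad\text{as }\|x\|\to\infty .$$
\end{assumption}

For $\beta<1$ and $\theta\in\mathbb S^{d-1}$, we set
$$
\gamma:=\frac2{1+\beta},\qquad I:=\int_0^1\frac{\rmd u}{(1-u^\gamma)^{\beta}},\qquad r(\theta):=\Bigl(\frac{\ell(\theta)I}{\gamma}\Bigr)^{1/(1+\beta)}.
$$

\begin{theorem}\label{thm.main}
Let Assumptions \ref{as:central} and \ref{as:tail} hold.
\begin{itemize}
\item[a.] \textbf{Below the critical exponent}: Assume that $0\le\beta<1$ and $d\ge1$. Then there exists a random unit vector $\Theta$ such that
$$\lim_{t\to\infty}\frac{X_t}{t^{\gamma}}=r(\Theta)\,\Theta\quad\text{a.s.}$$
Moreover, $\dist(X_t,\R\Theta)=O(t^\lambda)$ a.s. for every $\lambda>\lambda_*:=\max\{\frac12,\frac{5-3\gamma}2\}$.
\item[b.] \textbf{At the critical exponent}: Assume that $\beta=1$ and $d=1$. Then there exists a random sign $\Theta$ such that
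$$\lim_{t\to\infty}\frac{X_t}{t\sqrt{\log t}}=\sqrt{\ell(\Theta)}\;\Theta\quad\text{a.s.}$$
\end{itemize}
In both cases, if $k(x)$ depends only on $\|x\|$, then $\Theta$ is uniformly distributed on $\mathbb S^{d-1}$.
\end{theorem}

For $d=1$ and the force \eqref{eq:example} with $0<\beta<1$, part (a) is the theorem of \cite{MT2008}. The cases $d\ge2$ and part (b) are the new results. We need no symmetry or monotonicity of $k$, and $f$ need not be a gradient. Note that $\lambda_*<1<\gamma$, and that $\lambda_*=1/2$ when $\beta\le1/2$. We do not claim that $\lambda_*$ is optimal for $\beta>1/2$. The case $\beta=1$, $d\ge2$ is not settled here.

\subsection{Structure of the paper and strategies of proofs}
Our method comes from the work of Ngoc and Nguyen \cite{NN2026} on random walks with drift $n^{-b}\|x\|^{a-1}x$. When this drift dominates the noise, they rescale by $n^{(1-b)/(1-a)}$ and control the radial component by a one-sided exit argument. They then use the noise to exclude the unstable state at the origin, which localizes the rescaled walk on a sphere. The last step follows Pemantle \cite{P1990} and Raimond and Tarr\`es \cite{RT2023}, and it requires only a sign condition on the radial drift.

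If the whole past of the polymer sat at the origin, its drift at large distances would have this form with $a=-\beta$ and $b=-1$, which gives the exponent $\gamma$. The past is in fact spread out and may push the polymer inwards. Hence the theorems of \cite{NN2026} do not apply, and we prove each step for the occupation measure.
\begin{itemize}
\item In Section~\ref{sec:escape}, we exclude the unstable state, which is now an occupation measure concentrated near one point. We deduce that the polymer is unbounded.

\item In Section~\ref{sec:below}, we prove part (a). The past pushes the polymer outwards whenever it is outside the ball containing that past. As in \cite{MT2008}, the issue is to show that it eventually stays there. The main estimate says that a polymer which never breaks away can enlarge this ball only by a finite total amount, and this contradicts unboundedness. We then identify the scaling limits by a maximum principle: no coordinate can have an interior maximum, so each limit is a ray. A quantitative form of this principle gives the limiting direction. Our crossing-time bound and our argument for the constant $r(\theta)$ are in the spirit of \cite{DR1992}.

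\item In Section~\ref{sec:critical}, we prove part (b). Here the outward drift is only of order $\sqrt{\log t}$, and it has to be collected from logarithmically many scales.
\end{itemize}
Appendix~\ref{app} contains a standard estimate on Brownian increments.

\section{Escape from bounded sets}\label{sec:escape}
In this section $0\le\beta\le1$ and $d\ge1$. The letters $c,C$ denote deterministic positive constants that may change from line to line. A statement holds \emph{for large} $t$ if it holds beyond an almost surely finite random threshold. Our assumptions give
\begin{equation}\label{eq:k}
c(1+\|x\|)^{-1-\beta}\le k(x)\le C(1+\|x\|)^{-1-\beta},\qquad \|f(x)\|\le C(1+\|x\|)^{-\beta}.
\end{equation}
In particular $f$ is bounded, and
\begin{equation}\label{eq:young}
\|b_u(x)-b_s(x)\|\le\|f\|_\infty(u-s)\quad\text{for }0\le s\le u .
\end{equation}
Let $\Ball(z,\rho)$ be the open ball with center $z$ and radius $\rho$. We define
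$$
\mu_t:=\int_0^t\delta_{X_s}\rmd s,\qquad R_t:=\max_{s\le t}\|X_s\|,\qquad \tau_a:=\inf\{t\ge0:\|X_t\|=a\}.
$$

\subsection{The radial component}
Let $\hat0$ be a fixed unit vector, and set
$$D_t:=\langle\hat X_t,b_t(X_t)\rangle,\qquad W_t:=\int_0^t\langle\hat X_s,\mathrm dB_s\rangle .$$
Then $W$ is a one-dimensional Brownian motion. On every interval $[s,u]$ on which $X$ does not vanish, It\^o's formula gives
\begin{equation}\label{eq:radial}
\|X_u\|-\|X_s\|=\int_s^u\Bigl(D_q+\frac{d-1}{2\|X_q\|}\Bigr)\rmd q+W_u-W_s .
\end{equation}
By Lemma~\ref{lem:noise}, there is a constant $A$ such that, for large $t$, all $0\le s\le u\le t$ and all $0<v\le t^2$,
\begin{align}
\|B_u-B_s\|&\le\sqrt{A(u-s)\log t}+t^{-2},\label{eq:noise1}\\
\max\{\|B_u-B_s\|,|W_u-W_s|\}&\le v(u-s)+\frac{A\log t}{v}.\label{eq:noise2}
\end{align}
The following one-sided exit lemma will be used repeatedly.

\begin{lemma}\label{lem:barrier}
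The following holds for large $t$. Let $0\le s\le s'\le t$, $a>0$ and $0<v\le t^2$. Assume that $\|X_s\|>a+A(\log t)/v$, and that $D_u\ge2v$ for every $u\in[s,s']$ with $\|X_u\|\ge a$. Then
$$\|X_u\|\ge\|X_s\|+v(u-s)-\frac{A\log t}v>a\quad\text{for all }u\in[s,s'].$$
\end{lemma}

\begin{proof}
By \eqref{eq:radial} and \eqref{eq:noise2}, the inequality holds up to and including the first time in $[s,s']$ at which $\|X\|=a$. Hence there is no such time.
\end{proof}

\subsection{Non-convergence to a point mass}

\begin{lemma}\label{lem:spread}
There exists a constant $\delta>0$ such that, for large $t$,
$$\mu_t(\Ball(z,\delta))\le(1-\delta)t\quad\text{for all }z\in\R^d .$$
\end{lemma}

\begin{proof}
Set $\kappa:=k(0)/2$, and let $L$ be the Lipschitz constant of $f$. We have
$$\langle f(x)-f(y),x-y\rangle=k(x)\|x-y\|^2+(k(x)-k(y))\langle y,x-y\rangle .$$
Thus we can fix $\rho\in(0,1/4]$ with $8\rho\|f\|_\infty\le1$ such that the left-hand side is at least $\kappa\|x-y\|^2$ whenever $\|x\|,\|y\|\le2\rho$. We then fix $\delta\in(0,\rho/6)$ such that
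$$(1-5\delta)\kappa-5\delta L\ge\kappa/2\quad\text{and}\quad L\delta+5\delta\|f\|_\infty\le\kappa\rho/8 .$$
Suppose that $\mu_t(\Ball(z,\delta))\ge(1-5\delta)t$. Splitting $\mu_t$ into its parts inside and outside $\Ball(z,\delta)$, we get $\|b_t(z)\|\le\kappa\rho t/8$ and
\begin{equation}\label{eq:monotone}
\langle b_t(x)-b_t(y),x-y\rangle\ge\tfrac12\kappa t\|x-y\|^2\quad\text{for }x,y\in\overline{\Ball}(z,\rho).
\end{equation}
Taking $y=z$, we obtain
\begin{equation}\label{eq:annulus}
\Bigl\langle\frac{x-z}{\|x-z\|},b_t(x)\Bigr\rangle\ge\frac{\kappa\rho t}8\quad\text{for }\rho/2\le\|x-z\|\le\rho .
\end{equation}
By \eqref{eq:annulus} and Brouwer's theorem, $b_t$ has a zero in $\Ball(z,\rho)$. It is unique by \eqref{eq:monotone}.

For an integer $n$, let $E_n\in\F_n$ be the event that $\mu_n(\Ball(z,\delta))>(1-2\delta)n$ for some $z\in\mathbb Q^d$. Let $z_n$ be the first such point in a fixed enumeration, and put $z_n:=0$ on $E_n^c$. On $E_n$, we have $\mu_t(\Ball(z_n,\delta))\ge(1-5\delta)t$ for all $t\in[n,(1+3\delta)n]$. Hence \eqref{eq:monotone} and \eqref{eq:annulus} hold at these times with $z=z_n$.

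We first show that the polymer leaves $\Ball(z_n,\rho)$. Assume that $\sqrt n\le3\delta n$, and let $j\in[n,n+\sqrt n-1]$ be an integer. On $E_n\cap\{X_j\in\Ball(z_n,\rho)\}$, let $x_j$ be the zero of $b_j$ in this ball. Let $\sigma$ be the minimum of $j+1$ and the first exit time from the ball after $j$. For $u\in[j,\sigma]$, \eqref{eq:monotone} and \eqref{eq:young} give
$$\langle X_u-x_j,b_u(X_u)\rangle\ge-2\rho\|f\|_\infty\ge-1/4 .$$
It\^o's formula therefore yields
$$4\rho^2\ge\E\bigl[\|X_\sigma-x_j\|^2\mid\F_j\bigr]\ge\tfrac12\E[\sigma-j\mid\F_j]\ge\tfrac12\P(\sigma=j+1\mid\F_j).$$
As $8\rho^2\le1/2$, the probability that $E_n$ occurs and $X$ stays in $\Ball(z_n,\rho)$ throughout $[n,n+\sqrt n]$ is at most $2^{-\lfloor\sqrt n\rfloor}$. By the Borel--Cantelli lemma, this does not happen for large $n$.

We next show that the polymer does not come back. After time $n$, the martingale part of $\|X-z_n\|$ is a Brownian motion $W^{(n)}$. Suppose that $E_n$ occurs and that $\|X-z_n\|$ decreases from $\rho$ to $\rho/2$ during some interval $[s,u]\subset[n,(1+3\delta)n]$. We may assume that it stays between these two values on $[s,u]$. Set $v:=\kappa\rho n/8$. By \eqref{eq:annulus}, the analogue of \eqref{eq:radial}, and Lemma~\ref{lem:noise} for the sequence $(W^{(n)})$, we get $-\rho/2\ge-A(\log n)/v$. This is false for large $n$. Consequently, for large $n$, on $E_n$,
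\begin{equation}\label{eq:avoid}
X_u\notin\Ball(z_n,\rho/2)\quad\text{for all }u\in[n+\sqrt n,(1+3\delta)n].
\end{equation}

Finally, suppose that $t$ is large and $\mu_t(\Ball(z,\delta))>(1-\delta)t$. Let $n:=\lceil(1-2\delta)t\rceil$, so that $t\le(1+3\delta)n$. Then $\mu_n(\Ball(z,\delta))>n-\delta t\ge(1-2\delta)n$. This strict inequality persists for nearby rational centers, so $E_n$ occurs. The balls $\Ball(z,\delta)$ and $\Ball(z_n,\delta)$ intersect, because each carries more than half of $\mu_n$. Hence $\Ball(z,\delta)\subset\Ball(z_n,\rho/2)$. By \eqref{eq:avoid}, the polymer spends time at least $t-n-\sqrt n>\delta t$ outside $\Ball(z,\delta)$ before time $t$. This is a contradiction.
\end{proof}

We shall use the identity
\begin{equation}\label{eq:identity}
2\langle x,x-y\rangle=\|x-y\|^2+\|x\|^2-\|y\|^2 .
\end{equation}
Since $\beta\le1$, we have $k(w)\|w\|^2\ge c$ for $\|w\|\ge\delta$. Thus \eqref{eq:identity} and Lemma~\ref{lem:spread} imply that, for large $s$,
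\begin{equation}\label{eq:outside}
\langle\hat x,b_s(x)\rangle\ge\frac1{2\|x\|}\int k(x-y)\|x-y\|^2\mu_s(\mathrm dy)\ge\frac{cs}{\|x\|}\quad\text{whenever }\|x\|\ge R_s .
\end{equation}

\begin{proposition}\label{prop:unbounded}
Almost surely, $R_\infty:=\lim_{t\to\infty}R_t=\infty$.
\end{proposition}

\begin{proof}
We work on $\{R_\infty<\infty\}$. Let
$$\rho_*:=\inf\bigl\{\rho>0:\mu_t(\{y:\|y\|>\rho\})=o(t)\text{ as }t\to\infty\bigr\}.$$
By Lemma~\ref{lem:spread}, $\delta\le\rho_*\le R_\infty$. Let $k_-$ and $k_+$ be the minimum and maximum of $k$ on $\overline\Ball(0,2R_\infty)$. Choose $\eps\in(0,\rho_*)$ with $4\eps\rho_*k_+<k_-\delta^3$.

Let $\rho_*-\eps\le\|x\|\le R_\infty$. For $\|y\|\le\rho_*+\eps$, \eqref{eq:identity} gives $2\langle x,x-y\rangle\ge\|x-y\|^2-4\eps\rho_*$. The remaining points $y$ have $\mu_t$-mass $o(t)$. Hence, by Lemma~\ref{lem:spread}, uniformly in such $x$,
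$$2\langle x,b_t(x)\rangle\ge\bigl(k_-\delta^3-4\eps\rho_*k_+-o(1)\bigr)t .$$
It follows that there is a random $\xi>0$ such that $D_u\ge2\xi u$ for all large $u$ with $\|X_u\|\ge\rho_*-\eps$.

By the definition of $\rho_*$, there are arbitrarily large times $s$ with $\|X_s\|>\rho_*-\eps/2$. We apply Lemma~\ref{lem:barrier} with $a=\rho_*-\eps$, $v=\xi s$ and $s'=t=s+1$. It gives $\|X_{s+1}\|\ge\xi s$, which contradicts $R_\infty<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}
If $k$ is radial and $O$ is an orthogonal matrix, then $OX$ solves \eqref{eq:model} with the Brownian motion $OB$. Thus $OX$ and $X$ have the same law, and the last assertion of the theorem follows from parts (a) and (b). In the rest of this section we write
$$Z_t:=X_t-B_t .$$
This process is continuously differentiable, with $Z_t'=b_t(X_t)$.

\subsection{Below the critical exponent}\label{sec:below}
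Here $0\le\beta<1$. We record that
$$1<\gamma\le2,\qquad \gamma\beta=2-\gamma,\qquad 1-\frac1\gamma=\frac1\gamma-\beta=\frac{1-\beta}2,$$
and we set $\eta:=(1-\beta)/8$. We begin with an upper bound on the growth.

\begin{lemma}\label{lem:upper}
For large $a$, we have $\tau_a\ge ca^{1/\gamma}$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Suppose that $m$ is a large integer with $\tau_{2m}\le t:=\eps m^{1/\gamma}$. For integers $m\le j<2m$, set
$$g_j:=\int_0^t\bigl(1+\bigl|j-\|X_s\|\bigr|\bigr)^{-\beta}\rmd s .$$
By \eqref{eq:k}, $|D_u|\le Cg_j$ whenever $u\le t$ and $\|X_u\|\in[j,j+1]$. Since $\beta<1$, we have $\sum_jg_j\le Ctm^{1-\beta}$. Hence, for at least $m/2$ indices $j$, the bound
$$|D_u|\le v:=C_1tm^{-\beta}=C_1\eps m^{(1-\beta)/2}$$
holds at all such times $u$, where $C_1$ does not depend on $\eps$.

For such an index $j$, let $\Delta_j$ be the length of the interval that ends at $\tau_{j+1}$ and starts at the last preceding visit of $\|X\|$ to $j$. By \eqref{eq:radial} and \eqref{eq:noise2},
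$$1\le(2v+d)\Delta_j+A(\log t)/v .$$
For large $m$ this gives $\Delta_j\ge1/(6v)$. These intervals have disjoint interiors, so $t\ge m/(12v)$, that is, $12C_1\eps^2\ge1$. For a smaller $\eps$ we therefore have $\tau_{2m}>\eps m^{1/\gamma}$ for all large $m$. The lemma follows by monotonicity.
\end{proof}

\begin{lemma}\label{lem:push}
There exists $c_1\in(0,1)$ such that, for large $s$ and every $u\in[s,s+3s^\eta]$ with $\|X_u\|\ge R_s$,
$$D_u\ge2c_1\max\Bigl\{\|X_u\|^{1-1/\gamma},\ \frac s{\|X_u\|},\ s^{2\eta}\Bigr\}.$$
\end{lemma}

\begin{proof}
Let $x:=X_u$. By Proposition~\ref{prop:unbounded}, $\|x\|$ is large. We have $\langle\hat x,f(x-X_q)\rangle\ge0$ for every $q\le s$. If also $q\le\tau_{\|x\|/2}$, then this quantity is at least $c\|x\|^{-\beta}$ by \eqref{eq:k}. Since $\tau_{\|x\|/2}\le u\le2s$, Lemma~\ref{lem:upper} gives
$$\langle\hat x,b_s(x)\rangle\ge c\,\tau_{\|x\|/2}\|x\|^{-\beta}\ge c\|x\|^{1-1/\gamma}.$$
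By \eqref{eq:outside}, the left-hand side is also at least $cs/\|x\|$. Distinguishing the cases $\|x\|\ge\sqrt s$ and $\|x\|<\sqrt s$, we see that it is at least $cs^{2\eta}$ as well. By \eqref{eq:young}, replacing $b_s$ with $b_u$ changes it by only $O(s^\eta)$.
\end{proof}

We now show that the polymer breaks away from its past for good.

\begin{proposition}\label{prop:takeoff}
For large $u$, we have $\|X_u\|\ge R_{u-2}$.
\end{proposition}

\begin{proof}
Call an integer $n$ \emph{good} if $R_n>R_{n-1}+1$. Suppose that $n$ is large and good, and choose $s\in[n-1,n]$ with $\|X_s\|=R_n$. By Lemma~\ref{lem:push}, we may apply Lemma~\ref{lem:barrier} with $a=R_{n-1}$, $v=c_1(n-1)^{2\eta}$ and $s'=t=n+1$. We obtain
$$\|X_u\|\ge R_n+v(u-s)-1\quad\text{for }u\in[s,n+1].$$
Hence $n+1$ is good, and $\|X_u\|\ge R_{n-1}\ge R_{u-2}$ for $u\in[n,n+1]$. It therefore suffices to show that there are infinitely many good integers.

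Suppose that there are only finitely many. Then
\begin{equation}\label{eq:slow}
R_{s+1}\le R_s+2\quad\text{for all large real }s .
\end{equation}
Let $t$ be large and $s\in[t,2t]$, and put
$$v:=c_1\max\{t/R_{3t},\,t^{2\eta}\}.$$
By Lemma~\ref{lem:push}, $D_u\ge2v$ for every $u\in[s,s+t^\eta+1]$ with $\|X_u\|\ge R_s$. We claim that
\begin{equation}\label{eq:erosion}
R_{s+t^\eta}-R_s\le\frac{A\log(3t)}{v}\le\frac{C R_{3t}\log t}{t}.
\end{equation}
If the first inequality fails, choose $s_1\in[s,s+t^\eta]$ with $\|X_{s_1}\|=R_{s+t^\eta}$. Lemma~\ref{lem:barrier} on $[s_1,s_1+1]$, with $a=R_s$ and time horizon $3t$, then gives $R_{s_1+1}\ge R_{s_1}+v-1$. This contradicts \eqref{eq:slow} and proves the claim.

We cover $[t,2t]$ by at most $2t^{1-\eta}$ intervals of length $t^\eta$. Summing \eqref{eq:erosion}, we get
\begin{equation}\label{eq:dyadic}
R_{2t}-R_t\le Ct^{-\eta}(\log t)R_{3t}.
\end{equation}
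Let $\chi:=\limsup_{t\to\infty}\log R_t/\log t$, which lies in $[0,1]$ by \eqref{eq:slow}. By \eqref{eq:dyadic}, $R_{2t}-R_t\le t^{\chi-\eta/2}$ for large $t$. Summing along $t=2^j$ shows that $\chi\le\max\{0,\chi-\eta/2\}$, and so $\chi=0$. The same sum then converges, so that $R_\infty<\infty$. This contradicts Proposition~\ref{prop:unbounded}.
\end{proof}

\begin{lemma}\label{lem:twosided}
For large $t$ and all $0\le s\le t$,
\begin{equation}\label{eq:twosided}
1+\|X_t-X_s\|\ge ct^{\gamma-1}(t-s)\quad\text{and}\quad\|Z_t'\|\le Ct^{\gamma-1}.
\end{equation}
\end{lemma}

\begin{proof}
By Propositions~\ref{prop:unbounded} and \ref{prop:takeoff} and Lemma~\ref{lem:push}, we have $\|X_u\|\to\infty$ and $D_u\ge2c_1\|X_u\|^{1-1/\gamma}$ for large $u$. Apply It\^o's formula to $\|X_u\|^{1/\gamma}$. Its drift is eventually at least $2c_1/\gamma-o(1)$. Its martingale part has a bounded integrand on $\{\|X_u\|\ge1\}$, and so it is $o(u)$. Hence $\|X_u\|\ge cu^\gamma$ and $D_u\ge cu^{\gamma-1}$ for large $u$.

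By \eqref{eq:radial} and \eqref{eq:noise2}, it follows that
$$\|X_t\|-\|X_s\|\ge ct^{\gamma-1}(t-s)-1\quad\text{for }t/2\le s\le t .$$
For $s\le t/2$ we have $\|X_s\|\le R_{t/2}\le\|X_{t/2+2}\|$, so the same bound holds with a smaller $c$. This proves the first inequality. Together with \eqref{eq:k}, it gives
$$\|Z_t'\|\le C\int_0^t\bigl(t^{\gamma-1}(t-s)\bigr)^{-\beta}\rmd s\le Ct^{1-\gamma\beta}=Ct^{\gamma-1}.\qedhere$$
\end{proof}

We can now identify the scaling limits. For $T>0$, let $x^T(t):=T^{-\gamma}X_{Tt}$.

\begin{lemma}\label{lem:limits}
Almost surely, every sequence $T_n\to\infty$ has a subsequence along which $x^T$ converges locally uniformly to $t\mapsto r(\theta)t^\gamma\theta$ for some $\theta\in\mathbb S^{d-1}$.
\end{lemma}

\begin{proof}
Since $\gamma>1/2$, $T^{-\gamma}B_{Tt}\to0$ locally uniformly in $t$. By \eqref{eq:twosided} and the Arzel\`a--Ascoli theorem, $x^T$ converges locally uniformly along a subsequence. The limit $x$ satisfies $x(0)=0$ and
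\begin{equation}\label{eq:limitbounds}
ct^{\gamma-1}(t-s)\le\|x(t)-x(s)\|\le Ct^{\gamma-1}(t-s)\quad\text{for }0\le s\le t .
\end{equation}
For $t>0$, we have
$$T^{1-\gamma}Z'_{Tt}=\int_0^tT^{\gamma\beta}f\bigl(T^\gamma(x^T(t)-x^T(s))\bigr)\rmd s .$$
By \eqref{eq:k} and \eqref{eq:twosided}, for large $T$ the integrand has norm at most $C(t^{\gamma-1}(t-s))^{-\beta}$. We use Assumption~\ref{as:tail} and dominated convergence, first in $s$ and then in $t$. This shows that
\begin{equation}\label{eq:limit}
x'(t)=\int_0^tk_\infty(x(t)-x(s))\,(x(t)-x(s))\rmd s,\qquad k_\infty(w):=\frac{\ell(\hat w)}{\|w\|^{1+\beta}},
\end{equation}
for almost every $t$. The right-hand side is continuous in $t>0$, by \eqref{eq:limitbounds} and the substitution $s=tu$. Hence $x$ is $C^1$ on $(0,\infty)$ and \eqref{eq:limit} holds for all $t>0$.

Fix $t_1>0$ and a vector $e\perp x(t_1)$. The function $\langle x,e\rangle$ vanishes at $0$ and at $t_1$. If it had a positive maximum on $[0,t_1]$, its derivative would vanish at the maximizer, whereas \eqref{eq:limit} shows that this derivative is positive. Applying this to $e$ and $-e$, we get $x([0,t_1])\subset\R x(t_1)$. By \eqref{eq:limitbounds}, $x$ is injective. Therefore $x(t)=y(t)\theta$, where $\theta$ is a unit vector, $y$ is increasing, and
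\begin{equation}\label{eq:scalar}
y'(t)=\ell(\theta)\int_0^t(y(t)-y(s))^{-\beta}\rmd s .
\end{equation}

By the definition of $r(\theta)$, the function $y_*(t):=r(\theta)t^\gamma$ also solves \eqref{eq:scalar}. Let $m$ and $M$ be the infimum and supremum of $y'/y_*'$ on $(0,\infty)$. By \eqref{eq:limitbounds}, $0<m\le M<\infty$. Each increment of $y$ lies between $m$ and $M$ times the corresponding increment of $y_*$. Thus \eqref{eq:scalar} gives $M\le m^{-\beta}$ and $m\ge M^{-\beta}$. Hence $M\le M^{\beta^2}$ and $m\ge m^{\beta^2}$. As $\beta<1$, we conclude that $m=M=1$.
\end{proof}

It remains to show that $\theta$ does not depend on the subsequence.

\begin{proof}[Proof of Theorem \ref{thm.main}(a)]
Fix $\lambda\in(\lambda_*,\gamma)$, and write $k_{t,s}:=k(X_t-X_s)$. Then
\begin{equation}\label{eq:linear}
Z_t'=\int_0^tk_{t,s}(Z_t-Z_s)\rmd s+N_t,\qquad N_t:=\int_0^tk_{t,s}(B_t-B_s)\rmd s .
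\end{equation}

We first bound $N_t$. By \eqref{eq:k} and \eqref{eq:twosided}, $k_{t,s}\le C(1+t^{\gamma-1}(t-s))^{-1-\beta}$. Using \eqref{eq:noise1} and substituting $q=t^{\gamma-1}(t-s)$, we get
\begin{align*}
\|N_t\|&\le C\sqrt{\log t}\;t^{-3(\gamma-1)/2}\int_0^{t^\gamma}\frac{\sqrt q\rmd q}{(1+q)^{1+\beta}}+\frac Ct\\
&\le C(\log t)^{3/2}\bigl(t^{-3(\gamma-1)/2}+t^{-1/2}\bigr)=o(t^{\lambda-1}).
\end{align*}

Next, along a subsequence as in Lemma~\ref{lem:limits}, we have for each $u\in(0,1)$
$$t^2k_{t,tu}\to\frac{\ell(\theta)}{\bigl(r(\theta)(1-u^\gamma)\bigr)^{1+\beta}}=\frac{\gamma}{I(1-u^\gamma)^{1+\beta}}.$$
This limit does not depend on $\theta$. Since $(1-u^\lambda)/\lambda>(1-u^\gamma)/\gamma$ on $(0,1)$, Fatou's lemma gives
$$\liminf_{t\to\infty}t^{1-\lambda}\int_0^tk_{t,s}(t^\lambda-s^\lambda)\rmd s\ge\frac\gamma I\int_0^1\frac{1-u^\lambda}{(1-u^\gamma)^{1+\beta}}\rmd u>\lambda .$$
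Hence there is a finite random time $t_0$ such that
\begin{equation}\label{eq:subsolution}
\int_0^tk_{t,s}(t^\lambda-s^\lambda)\rmd s>\lambda t^{\lambda-1}+\|N_t\|\quad\text{for all }t\ge t_0 .
\end{equation}

Let $T>t_0$, let $e$ be a unit vector orthogonal to $Z_T$, and set $w(t):=\langle Z_t,e\rangle-t^\lambda$. By \eqref{eq:linear} and \eqref{eq:subsolution},
$$w'(t)>\int_0^tk_{t,s}(w(t)-w(s))\rmd s\quad\text{for }t\ge t_0 .$$
Thus the maximum of $w$ over $[0,T]$ is not attained in $(t_0,T)$. It is not attained at $T$ either, because $w(T)<0=w(0)$. Therefore $w\le\zeta:=\max_{s\le t_0}\|Z_s\|$ on $[0,T]$. As $e$ is arbitrary and $\zeta$ does not depend on $T$, we obtain
$$\dist(Z_s,\R Z_T)\le s^\lambda+\zeta\quad\text{for all }s\le T .$$
For $d=1$ this bound is trivial once $Z_T\ne0$. Letting $T\to\infty$ along a sequence for which $\hat Z_T$ converges to some $\Theta$, we get
$$\dist(Z_s,\R\Theta)\le s^\lambda+\zeta\quad\text{for all }s\ge0 .$$
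Since $\|B_s\|=o(s^\lambda)$, it follows that $\dist(X_s,\R\Theta)=O(s^\lambda)$. By \eqref{eq:twosided}, $\|X_s\|\ge cs^\gamma$ for large $s$. Hence $\hat X_s$ can accumulate only at $\pm\Theta$, and by continuity $\hat X_s\to\Theta$. In particular, $\Theta$ does not depend on $\lambda$, and $\theta=\Theta$ for every limit in Lemma~\ref{lem:limits}. Evaluating these limits at $t=1$ completes the proof.
\end{proof}

\subsection{At the critical exponent}\label{sec:critical}
Here $d=1$ and $\beta=1$. We first establish the analogue of Lemma~\ref{lem:push}.

\begin{lemma}\label{lem:logpush}
There exists $c_2>0$ with the following property. For each fixed $K>0$, for large $s$ and every $u\in[s,s+K]$ with $|X_u|\ge R_s$,
$$D_u\ge2v_s,\quad\text{where }v_s:=c_2\sqrt{\log s}.$$
\end{lemma}

\begin{proof}
Our assumptions are stable under reflection, so we may suppose that $x:=X_u>0$. If $x\le\sqrt s$, the claim follows from \eqref{eq:outside} and \eqref{eq:young}. Assume that $x>\sqrt s$, and put $w:=\log x$. Since $x\le|B_u|+\|f\|_\infty u^2$, we have $c\log s\le w\le C\log s$. Let $\tau\le u$ be the first time that $X$ hits $x$, and set
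$$P:=\int_0^\tau\frac{\mathbf 1_{\{X_q\le x-1\}}}{x-X_q}\rmd q .$$
We have $f(x-X_q)\ge0$ for $q\le s$, and the times in $(s,\tau]$ contribute at most $K$ to $P$. Thus \eqref{eq:k} gives $D_u\ge cP-CK$. It suffices to prove that $P\ge c\sqrt w$.

Let $h$ be a power of $4$ in $[x^{1/4},x/4]$, and let $m_h:=\mu_\tau((x-4h,x-h])$. We place $N:=\lfloor h/w\rfloor$ consecutive intervals $J_1,\dots,J_N$ of length $w$ in $[x-2h,x-h]$. Consider a time, before $X$ first hits $x-h$, at which $X\in J_j$. The mass lying in $(-\infty,x-4h]$ contributes at most $CP$ to the drift. The remaining mass contributes at most
$$g_j:=C\int_{(x-4h,x-h]}\frac{\mu_\tau(\mathrm dy)}{1+\dist(y,J_j)} .$$
Since $\log N\le w$, we have $\sum_jg_j\le Cm_h(1+w^{-1}\log N)\le Cm_h$. Hence, in at least $N/2$ of the intervals, the drift at such times is at most
$$v:=C\bigl(P+wm_h/h\bigr)+\sqrt w .$$
The polymer crosses each of these intervals from left to right before it passes $x-h$. Note that $\sqrt w\le v\le Cs$. By \eqref{eq:noise2} with $t=2s$, the duration $\Delta$ of such a crossing satisfies $w\le2v\Delta+w/2$. Thus $m_h\ge Nw/(8v)\ge h/(16v)$. In terms of $q_h:=m_h/h$, this says that
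$$q_h\bigl(P+wq_h+\sqrt w\bigr)\ge c,\quad\text{so that}\quad q_h\ge c\min\{P^{-1},w^{-1/2}\}.$$
There are at least $cw$ admissible values of $h$, and the intervals $(x-4h,x-h]$ are disjoint. Consequently
$$P\ge\tfrac14\sum_hq_h\ge cw\min\{P^{-1},w^{-1/2}\},$$
which gives $P\ge c\sqrt w$.
\end{proof}

The drift is now too small for the proof of Proposition~\ref{prop:takeoff}. Instead, we show that the noise triggers the escape with a fixed probability at each new level.

\begin{proposition}\label{prop:logtakeoff}
There exists a constant $K$ such that $|X_u|\ge R_{u-2K}$ for large $u$.
\end{proposition}

\begin{proof}
Set $H:=2A/c_2^2$ and $K:=3H$. For large $s$, we have $A\log(2s)/v_s\le Hv_s$. Call a time $s$ \emph{good} if $R_{s+K}>R_s+Hv_s$. Suppose that $s$ is large and good, and choose $s_1\in[s,s+K]$ with $|X_{s_1}|=R_{s+K}$. Lemmas~\ref{lem:logpush} and \ref{lem:barrier}, with $a=R_s$ and $t=2s$, give
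$$|X_u|\ge R_{s+K}+v_s(u-s_1)-Hv_s>R_s\quad\text{for }u\in[s_1,s+2K].$$
Hence $R_{s+2K}\ge R_{s+K}+2Hv_s$, so $s+K$ is good. Moreover, $|X_u|\ge R_{u-2K}$ on $[s+K,s+2K]$. It remains to find arbitrarily large good times.

By \eqref{eq:k}, there is $C_0\ge1$ such that $C_0^{-1}\le k(y+z)/k(y)\le C_0$ for all $y$ and all $|z|\le1$. Let $p:=1/(1+\mathrm eC_0)$, and fix $\rho\in(0,1]$ with $4\rho\|f\|_\infty\le1$ and $4\rho^2\le p$. For an integer $m\ge1$, the times $\tau:=\tau_m$ and $\sigma:=\tau_{m+\rho}$ are finite by Proposition~\ref{prop:unbounded}. We treat the case $X_\tau=m$, the other case being its mirror image. Let $E_m$ be the event that
$$\sigma\le\tau+1,\qquad X_\sigma=m+\rho,\qquad B_u-B_\sigma>-\rho-(u-\sigma)\ \text{ for all }u\ge\sigma .$$

Set $\kappa:=\int_0^\tau k(m-X_q)\rmd q$. Since $X_q\le m$ for $q\le\tau$, we have
$$b_u(m+z)\ge\psi(z):=\kappa\bigl(C_0^{-1}z_+-C_0z_-\bigr)-\|f\|_\infty\quad\text{for }|z|\le\rho,\ u\in[\tau,\tau+1].$$
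Let $Y$ solve $\mathrm dY_u=\psi(Y_u)\rmd u+\mathrm dB_u$ with $Y_\tau=0$. Its scale function has derivative $\exp(-2\int_0^z\psi)$. On $[-\rho,\rho]$, up to a factor in $[\mathrm e^{-1/2},\mathrm e^{1/2}]$, this derivative equals $\mathrm e^{-\kappa C_0z^2}$ for $z<0$ and $\mathrm e^{-\kappa z^2/C_0}$ for $z>0$. Since
$$\int_0^\rho\mathrm e^{-\kappa z^2/C_0}\rmd z\le C_0\int_0^\rho\mathrm e^{-\kappa C_0z^2}\rmd z,$$
the process $Y$ hits $\rho$ before $-\rho$ with conditional probability at least $p$, whatever the value of $\kappa$. We also have $2z\psi(z)+1\ge1/2$ on $[-\rho,\rho]$. By It\^o's formula for $Y^2$, the mean time that $Y$ needs to leave $(-\rho,\rho)$ is at most $2\rho^2\le p/2$. Hence, with conditional probability at least $p/2$, it leaves through $\rho$ before time $\tau+1$.

Since $\psi$ is Lipschitz and the two equations have the same noise, $X-m\ge Y$ up to time $\sigma\wedge(\tau+1)$. So the first two conditions defining $E_m$ hold on the event just described. By the strong Markov property of $B$ at $\sigma$,
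$$\P(E_m\mid\F_{\tau_m})\ge\tfrac12p\,(1-\mathrm e^{-2\rho}).$$
By L\'evy's zero--one law, applied to $\bigcup_{j\ge m_0}E_j$ for each $m_0$, the events $E_m$ occur infinitely often a.s.

On $E_m$ with $m$ large, Lemma~\ref{lem:logpush} shows that the drift is at least $2v_\tau$ at all times in $[\sigma,\sigma+K]$ at which $X\ge m$. Hence $X_u>m+(2v_\tau-1)(u-\sigma)$ on this interval. Since $R_\sigma=m+\rho$ and $K=3H$, the time $\sigma$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(b)]
By Proposition~\ref{prop:logtakeoff}, the sign of $X_t$ is eventually equal to some $\Theta$. We may suppose that $\Theta=1$, and we write $\ell:=\ell(1)$. By the same proposition and Lemma~\ref{lem:logpush}, there is a finite random $t_0$ such that $Z_t'\ge\max\{1,c\sqrt{\log t}\}$ for $t\ge t_0$. In particular,
$$Z_t-Z_s\ge c(t-s)\sqrt{\log t}\quad\text{for large $t$ and }t_0\le s\le t .$$

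Fix $\eps\in(0,1)$, and let $K'\ge1$. By \eqref{eq:noise1}, for large $t$ and $t_0\le s\le t-K'$, we have $|B_t-B_s|\le C(Z_t-Z_s)/\sqrt{K'}$. The other values of $s$ contribute $O(1)=o(Z_t')$ to the drift. Since $xf(x)\to\ell$ as $x\to\infty$, we can choose $K'$ and a finite random $t_1\ge t_0+K'$ such that
\begin{equation}\label{eq:J}
(1-\eps)\ell\,\Lambda_t\le Z_t'\le(1+\eps)\ell\,\Lambda_t\quad\text{for }t\ge t_1,\qquad \Lambda_t:=\int_{t_0}^{t-K'}\frac{\mathrm ds}{Z_t-Z_s}.
\end{equation}

For the upper bound, we use the Cauchy--Schwarz inequality, \eqref{eq:J} and Fubini's theorem:
\begin{align*}
(Z_T-Z_{t_1})^2\le T\int_{t_1}^T(Z_t')^2\rmd t&\le(1+\eps)\ell\,T\int_{t_0}^{T-K'}\log\frac{Z_T-Z_s}{Z_{s+K'}-Z_s}\rmd s\\
&\le(1+\eps)\ell\,T^2\log(Z_T-Z_{t_0}).
\end{align*}
Since $|Z_T|\le\|f\|_\infty T^2$, this first gives $Z_T=O(T\sqrt{\log T})$. Inserting this bound on the right, we obtain $Z_T^2\le(1+\eps+o(1))\,\ell\,T^2\log T$.

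For the lower bound, let $S:=T/\log T$. For $K'\le a\le S-t_0$, we have
$$\int_S^T(Z_t-Z_{t-a})\rmd t=\int_{T-a}^TZ_t\rmd t-\int_{S-a}^SZ_t\rmd t\le a(Z_T-Z_{t_0}).$$
Hence, by \eqref{eq:J} and the Cauchy--Schwarz inequality, for large $T$,
$$Z_T-Z_S\ge(1-\eps)\ell\int_{K'}^{S-t_0}\!\!\int_S^T\frac{\mathrm dt}{Z_t-Z_{t-a}}\rmd a\ge(1-\eps)\ell\,\frac{(T-S)^2}{Z_T-Z_{t_0}}\log\frac{S-t_0}{K'} .$$
Thus $Z_T^2\ge(1-\eps-o(1))\,\ell\,T^2\log T$. Since $\eps$ is arbitrary and $B_T=o(T)$, part (b) follows.
\end{proof}

\appendix
\section{Increments of Brownian motion}\label{app}

\begin{lemma}\label{lem:noise}
There exists a constant $A=A(d)$ with the following property. Let $(W^{(n)})_{n\ge1}$ be standard Brownian motions of dimension at most $d$ on a common probability space. Then, almost surely, for all large $n$, all $0\le s\le u\le n$ and all $0<v\le n^2$,
$$\|W^{(n)}_u-W^{(n)}_s\|\le\sqrt{A(u-s)\log n}+n^{-2}\le v(u-s)+\frac{A\log n}v .$$
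For a single Brownian motion, the same bounds hold with $n$ replaced by a real parameter, after doubling $A$.
\end{lemma}

\begin{proof}
Consider the grid of mesh $n^{-6}$ in $[0,n]$. We use the Gaussian tail bound, the reflection principle and a union bound. If $A$ is large enough, then with probability at least $1-n^{-2}$ both of the following hold: the increment between any two grid points $s\le u$ is at most $\sqrt{A(u-s)\log n}$, and the oscillation on every cell is at most $n^{-3}\sqrt{A\log n}$. By the Borel--Cantelli lemma, this is so for all large $n$.

For general $s\le u$, either both points lie in one cell, or we can move them inwards to the nearest grid points. This proves the first inequality. The second follows from $\sqrt{ab}\le va+b/(4v)$ and $n^{-2}\le1/v$. For a real parameter $t$, take $n=\lceil t\rceil$.
\end{proof}

\end{document}
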